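\documentclass[reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm,a4wide}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{question}{Question}
\numberwithin{equation}{section}

\newcommand{\cA}{{\mathcal A}}
\newcommand{\C}{{\mathbb C}}
\newcommand{\R}{{\mathbb R}}
\newcommand{\Z}{{\mathbb Z}}
\newcommand{\F}{{\mathbb F}}
\newcommand{\PF}{\mathrm{PF}}
\newcommand{\ad}{\operatorname{ad}}
\newcommand{\sgn}{\operatorname{sgn}}
\newcommand{\norm}[1]{\left\lVert#1\right\rVert}

\begin{document}

\title[Weak amenability of algebras of pseudofunctions]{Algebras of $p$-pseudofunctions need not be weakly amenable}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $G$ be a locally compact group and let $\PF_p(G)$ be the norm closure of $L_1(G)$ acting by convolution on $L_p(G)$. By theorems of Johnson ($p=1$) and Haagerup ($p=2$), every bounded derivation from $\PF_p(G)$ into its dual is inner for these two exponents. We prove that this fails for every other finite $p$, already for the wreath product $\Z\wr\F_2$ and for a finitely presented group. For torsion-free hyperbolic groups, we show that it holds for all $p$.
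\end{abstract}

\maketitle

\section{Introduction}

Let $\cA$ be a complex Banach algebra. Its dual $\cA^*$ is an $\cA$-bimodule under the operations $(a\cdot\psi)(b)=\psi(ba)$ and $(\psi\cdot a)(b)=\psi(ab)$. A linear map $D:\cA\to\cA^*$ is a derivation if $D(ab)=D(a)\cdot b+a\cdot D(b)$ for all $a,b\in\cA$. Each $\psi\in\cA^*$ gives the \emph{inner} derivation $\ad_\psi(a):=a\cdot\psi-\psi\cdot a$. The algebra $\cA$ is called \emph{weakly amenable} if it has no other bounded derivations into $\cA^*$ \cite{BCD,Johnson91}.

The subject rests on two theorems. Haagerup \cite{Haagerup} proved that all $C^*$-algebras are weakly amenable (see also \cite{HL}). Johnson \cite{Johnson91} proved the same for the group algebra $L_1(G)$ of any locally compact group (see also \cite{DG}). The two proofs have little in common: the first uses the noncommutative Grothendieck inequality, and the second uses the order structure of $L_\infty(G)$. Bader, Gelander and Monod \cite{BGM} later deduced Haagerup's theorem from a fixed point theorem for $L$-embedded Banach spaces.

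The algebras $L_1(G)$ and $C_r^*(G)$ are members of one classical scale. For $1\le p<\infty$, Herz's algebra of \emph{$p$-pseudofunctions} $\PF_p(G)$ is the norm closure of $L_1(G)$ acting on $L_p(G)$ by left convolution \cite{Herz73}. It is also known as the reduced $L_p$-operator algebra of $G$ \cite{GT}. We have $\PF_1(G)=L_1(G)$ and $\PF_2(G)=C^*_r(G)$, which leads to the following question.

\begin{question}\label{q}
Do the theorems of Johnson and Haagerup extend to the whole scale? That is, is $\PF_p(G)$ weakly amenable for every locally compact group $G$ and every $1\le p<\infty$?
\end{question}

For amenable $G$ the answer is affirmative, because $L_1(G)$ is then an amenable algebra and amenability passes along homomorphisms with dense range \cite{Johnson72}. Weak amenability has no such permanence property. It is known to fail for some algebras which are smaller than $L_1(G)$, such as Segal algebras (see \cite{CGZ}). To our knowledge, Question \ref{q} has not been decided for any $p\ne1,2$.

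We show that the answer is negative for every $p\neq1,2$, see Theorem \ref{main} and Corollary \ref{iff}. A single explicit derivation works for all these exponents. Let $H$ act on the circle, preserving orientation but no probability measure. For example, $H$ may be the free group $\F_2$. Cutting the circle at one point orders it linearly. We record this order as a function $\varphi$ on the wreath product $G=\Z\wr H$, and put
$$D(a)(b)=\varphi(ba-ab).$$
The function $\varphi$ is bounded, so $D$ is inner on $\ell_1(G)$. For $p\ne1,2$, we prove that $D$ is bounded and outer on $\PF_p(G)$. The same holds on the full $L_p$-operator algebra of $G$ and on the symmetrized pseudofunctions. Thompson's group $T$ provides a finitely presented example.

The difficulty lies in the boundedness of $D$. Section \ref{s:RM} prepares for it with a maximal inequality for Riesz products. When $p\neq2$, Riesz products with small complex coefficients are bounded on pseudofunctions even if they are not hermitian, so methods of complex analysis become available. (A related phenomenon, which we do not use, is the failure of cotype for projective tensor products of $L_p$-spaces \cite{Cotype}.) We combine this with two classical devices: Gaussian transference in the manner of Marcinkiewicz--Zygmund and Herz \cite{Herz71}, and the dyadic decomposition of Rademacher and Menshov \cite[Chapter XIII]{Zygmund}.

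In Section \ref{s:main} we prove the main theorem. The obstruction to innerness is the bounded Euler class of the action on the circle (see \cite{Ghys}), and we detect it by the Ryll-Nardzewski theorem. Section \ref{s:inner} shows that non-amenability alone does not produce outer derivations: $\PF_p(G)$ is weakly amenable for every torsion-free hyperbolic group $G$.

\section{Preliminaries}

This section fixes notation and collects the standard facts that we need. From now on, groups are discrete unless stated otherwise, and $1/p+1/p'=1$.

\subsection{Pseudofunctions}
We write $\C G$ for the algebra of finitely supported functions on $G$ under convolution, and regard $G$ as a subset of $\C G$. A function $\psi$ on $G$ is identified with the linear functional $\psi(a)=\sum_g\psi(g)a(g)$ on $\C G$. The norm of left convolution by $a\in\C G$ on $\ell_p(G)$ is denoted by $\norm{a}_{\PF_p(G)}$, and $\PF_p(G)$ is the completion of $\C G$ in this norm.

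Put $\check a(g)=a(g^{-1})$ and $a^*(g)=\overline{a(g^{-1})}$. Transposition gives
\begin{equation}\label{transpose}
\norm{\check a}_{\PF_{p'}(G)}=\norm{a}_{\PF_p(G)},\qquad 1<p<\infty .
\end{equation}
Automorphisms of $G$ and complex conjugation preserve the norm of $\PF_p(G)$. In particular, $a\mapsto a^*$ is isometric when $G$ is abelian.

The next fact is well known (cf. \cite{CF}). We include its short proof.

\begin{lemma}\label{coefficient}
Let $U$ be a representation of $G$ by linear isometries of a uniformly convex Banach space $X$, and let $\cA$ be the norm closure of $U(\C G)$. For each $\psi\in\cA^*$ there are an isometric representation $V$ of $G$ on a reflexive space $Y$ and vectors $\xi\in Y$, $\eta\in Y^*$ such that $\psi(U(g))=\langle V(g)\xi,\eta\rangle$ for all $g\in G$.
\end{lemma}

\begin{proof}
Assume that $\norm{\psi}<1$, and extend $\psi$ with the same norm to $B(X)=(X\widehat\otimes X^*)^*$. By Goldstine's theorem, $\psi$ is the pointwise limit of a net of functionals $T\mapsto\langle(T\oplus T\oplus\cdots)\xi_i,\eta_i\rangle$, where $\xi_i$ and $\eta_i$ lie in the unit balls of $\ell_2(X)$ and $\ell_2(X^*)$. Let $Y$ be the ultrapower of $\ell_2(X)$ along an ultrafilter containing the tails of the net. It is uniformly convex, hence reflexive. Take $\xi=(\xi_i)$, $\eta=(\eta_i)$ and the representation induced by $U$.
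\end{proof}

\subsection{Wreath products and actions on the circle}\label{setting}
The following data are fixed in Sections \ref{s:RM} and \ref{s:main}.
\begin{itemize}
\item $K$ is an abelian group, written multiplicatively, and $s\in K$ satisfies $s\ne s^{-1}$.
\item $H$ is a group acting by orientation-preserving homeomorphisms on the circle $\R/\Z$, which we identify with $[0,1)$.
\item $\Omega$ is a non-empty $H$-set and $\pi:\Omega\to[0,1)$ is an equivariant map.
\end{itemize}
Let $N=\bigoplus_\Omega K$, and let $s_x\in N$ be the copy of $s$ at the site $x\in\Omega$. The group $H$ permutes the summands of $N$, and we set
$$G=K\wr_\Omega H:=N\rtimes H .$$
Write $\alpha_h(f)=hfh^{-1}$ for $f\in\C N$, so that $\alpha_h(s_x)=s_{hx}$. The choice $\Omega=H$, $\pi(x)=x\cdot0$ gives the usual wreath product $K\wr H$.

Each $a\in\C G$ has a unique expansion $a=\sum_{h\in H}ha_h$ with $a_h\in\C N$. For $\xi\in\ell_p(N)$, the functions $ha_h*\xi$ are supported on distinct cosets of $N$. Therefore
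\begin{equation}\label{column}
\sum_{h\in H}\norm{a_h*\xi}_p^p\le\norm{a}_{\PF_p(G)}^p\norm{\xi}_p^p .
\end{equation}
In particular, $\norm{a_h}_{\PF_p(N)}\le\norm{a}_{\PF_p(G)}$ for every $h$.

For $x,y\in\Omega$ and $h\in H$, define
$$\kappa(x,y)=\sgn(\pi(y)-\pi(x)),\qquad t_h=h^{-1}\cdot0\in[0,1),\qquad I_h=\{x\in\Omega:\pi(x)<t_h\},$$
where $\sgn0=0$. Let $u_h$ be the indicator function of $I_h$. If $t_h=0$, then $h$ is increasing on $[0,1)$. Otherwise, $h$ maps $[0,t_h)$ increasingly onto $[t_{h^{-1}},1)$, and $[t_h,1)$ increasingly onto $[0,t_{h^{-1}})$. Hence
\begin{equation}\label{cocycle}
\kappa(x,y)-\kappa(hx,hy)=2\big(u_h(x)-u_h(y)\big),
\end{equation}
and
\begin{equation}\label{arcs}
hI_h=\emptyset\quad\text{or}\quad hI_h=\Omega\setminus I_{h^{-1}} .
\end{equation}

Since $s\ne s^{-1}$, the elements $s_xs_y^{-1}$ with $x\ne y$ are pairwise distinct and different from the identity. We may thus define $\varphi:G\to\{-1,0,1\}$ by
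\begin{equation}\label{phi}
\varphi(s_xs_y^{-1})=\kappa(x,y)\quad(x,y\in\Omega),\qquad \varphi=0\ \text{ elsewhere on }G .
\end{equation}
Note that $\varphi(g^{-1})=-\varphi(g)$ for all $g\in G$.

\subsection{The Ryll-Nardzewski theorem}
We use the following case of \cite[Chapter V, Theorem 10.8]{Conway}.

\begin{theorem}\label{RN}
Let $Q$ be a non-empty weakly compact convex subset of a Hausdorff locally convex space whose topology is given by a family of seminorms. If a group acts on $Q$ by weakly continuous affine maps which are isometric for each of these seminorms, then it has a fixed point in $Q$.
\end{theorem}

\section{A Rademacher--Menshov type theorem for Riesz products}\label{s:RM}

Throughout this section, $1<p<2$. Let $Z$ be the space of bounded functions $z=(z^+,z^-):\Omega\to\C^2$, with the norm $\norm{z}=\sup_x\max\{|z^+(x)|,|z^-(x)|\}$. We call $z$ \emph{hermitian} if $z^-=\overline{z^+}$. Put $z^*=(\overline{z^-},\overline{z^+})$. Then
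$$z=z'+iz'',\qquad z'=\frac{z+z^*}{2},\qquad z''=\frac{z-z^*}{2i},$$
where $z'$ and $z''$ are hermitian and have norm at most $\norm z$.

For $(v,w)\in\C^2$, let $\omega_{(v,w)}$ be the function on $K$ which takes the values $1,v,w$ at $e,s,s^{-1}$ respectively and vanishes elsewhere. The \emph{Riesz product} with parameter $z\in Z$ is
$$\omega_z(n)=\prod_{x\in\Omega}\omega_{z(x)}(n_x),\qquad n=(n_x)_{x\in\Omega}\in N .$$
For $f\in\C N$, the map $z\mapsto\omega_z(f)$ is a polynomial in finitely many coordinates of $z$. If $z$ is hermitian and $\norm z\le1/2$, then each factor has non-negative Fourier transform, so $\omega_z$ is positive definite. Because $p\neq2$, small non-hermitian parameters also give bounded functionals.

\begin{lemma}\label{riesz}
There is $r\in(0,1/2]$, depending only on $p$, such that
$$|\omega_z(f)|\le\norm{f}_{\PF_p(N)},\qquad f\in\C N,\quad\norm z\le r .$$
\end{lemma}

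\begin{proof}
Let $t>0$ and $|\zeta|=1$. Define unit vectors $\xi\in\ell_p(K)$ and $\eta\in\ell_{p'}(K)$, supported on $\{e,s\}$, by
$$(\xi(e),\xi(s))=\frac{(1,t\zeta)}{(1+t^p)^{1/p}},\qquad(\eta(e),\eta(s))=\frac{(1,t^{p-1}\bar\zeta)}{(1+t^p)^{1/p'}} .$$
Their matrix coefficient $g\mapsto\sum_{k\in K}\xi(g^{-1}k)\eta(k)$ equals $\omega_{c(t,\zeta)}$, where
$$c(t,\zeta)=\frac{(t^{p-1}\bar\zeta,\,t\zeta)}{1+t^p}.$$
Let $S\subset\C^2$ be the convex hull of all the points $c(t,\zeta)$. Clearly $S=-S$. Since $2^{p-1}\ne2$, the real linear span of $c(1,\zeta)$ and $c(2,\zeta)$ contains $(\bar\zeta,0)$ and $(0,\zeta)$. Thus $S$ spans $\C^2$ over $\R$, and so it contains a closed bidisc of some radius $r\in(0,1/2]$ about the origin.

Let $f\in\C N$ be supported on $K^{\Omega_0}$, where $\Omega_0\subset\Omega$ is finite. Suppose first that each $z(x)$, $x\in\Omega_0$, has the form $c(t,\zeta)$. The tensor products of the corresponding vectors $\xi$ and $\eta$ are unit vectors in $\ell_p(K^{\Omega_0})$ and $\ell_{p'}(K^{\Omega_0})$, and their matrix coefficient agrees with $\omega_z$ on $K^{\Omega_0}$. This gives the required inequality. As $\omega_z(f)$ is affine in each $z(x)$ separately, the inequality persists when all $z(x)$ lie in $S$.
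\end{proof}

We next transfer \eqref{column} to positive definite functions. What matters for us is that the exponent $p/2$ is smaller than $1$.

\begin{lemma}\label{gauss}
Let $\omega$ be a positive definite function on $N$ with $\omega(e)=1$. Then
$$\sum_{h\in H}\omega(a_ha_h^*)^{p/2}\le\norm{a}^p_{\PF_p(G)},\qquad a\in\C G .$$
\end{lemma}

\begin{proof}
Let $(X_n)_{n\in N}$ be a centred, circularly symmetric complex Gaussian process with covariance $\mathbb E\,X_n\overline{X_{n'}}=\omega(n^{-1}n')$, and put $c_p=\mathbb E|X_e|^p$. Let $S\subset N$ be a non-empty finite set containing the supports of all $a_h$. Given a finite set $F\subset N$, let $\xi(n)=X_n$ for $n\in S^{-1}F$, and $\xi(n)=0$ otherwise. For $n\in F$, the variable
$$(a_h*\xi)(n)=\sum_{k\in S}a_h(k)X_{k^{-1}n}$$
is a complex Gaussian of variance $\omega(a_ha_h^*)$. Taking expectations in \eqref{column}, we get
$$c_p|F|\sum_{h}\omega(a_ha_h^*)^{p/2}\le c_p|S^{-1}F|\norm{a}^p_{\PF_p(G)} .$$
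Since $N$ is abelian, $|S^{-1}F|/|F|$ can be made arbitrarily close to $1$.
\end{proof}

To pass from hermitian parameters to general ones we use harmonic measure (see \cite[Section 4.3]{Ransford}). Consider the half-disc $\{|\zeta|<1,\ \operatorname{Im}\zeta>0\}$. The harmonic measure $\theta\in(0,1)$ of its diameter $[-1,1]$, seen from the point $i\varepsilon$, tends to $1$ as $\varepsilon\downarrow0$. Fix $\varepsilon\in(0,1)$ for which $\theta^2>p/2$. Write the restriction of this harmonic measure to $[-1,1]$ as $\theta\sigma$, where $\sigma$ is a probability measure. Finally, set
\begin{equation}\label{constants}
q=\frac{p}{2\theta},\qquad\rho=\frac q\theta<1,\qquad r_1=\frac{\varepsilon r}{2},\qquad\delta_m=\frac{r_1}{2(m+1)^2}\quad(m\ge1).
\end{equation}
All these numbers depend only on $p$ (and $m$).

\begin{lemma}\label{twoconstants}
Let $f\in\C N$ with $\norm f_{\PF_p(N)}\le1$, and let $\norm z\le r_1$. For $t\in[-1,1]$, the element $z[t]:=z'+tz''/\varepsilon$ is hermitian and has norm at most $2\norm z/\varepsilon\le r$. Moreover,
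$$\log|\omega_z(f)|\le\theta\int_{-1}^1\log|\omega_{z[t]}(f)|\,d\sigma(t).$$
\end{lemma}

\begin{proof}
We have $\norm{z'+\zeta z''/\varepsilon}\le2\norm z/\varepsilon\le r$ for all $|\zeta|\le1$. By Lemma \ref{riesz}, the polynomial $P(\zeta)=\omega_{z'+\zeta z''/\varepsilon}(f)$ satisfies $\log|P|\le0$ on the unit circle. Also $P(i\varepsilon)=\omega_z(f)$. The assertion follows from the subharmonicity of $\log|P|$ on the half-disc.
\end{proof}

\begin{corollary}\label{complex}
If $a\in\C G$, $\norm a_{\PF_p(G)}\le1$ and $\norm z\le r_1$, then $\sum_{h\in H}|\omega_z(a_ha_h^*)|^q\le1$.
\end{corollary}

\begin{proof}
Since $N$ is abelian, $\norm{a_ha_h^*}_{\PF_p(N)}\le1$. Lemma \ref{twoconstants}, the identity $q\theta=p/2$ and Jensen's inequality give
$$|\omega_z(a_ha_h^*)|^q\le\int_{-1}^1\omega_{z[t]}(a_ha_h^*)^{p/2}\,d\sigma(t).$$
Each $\omega_{z[t]}$ is positive definite. Sum over $h$ and apply Lemma \ref{gauss}.
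\end{proof}

In Corollary \ref{complex}, the parameter $z$ is the same for all $h$. The main result of this section allows it to vary. We call $z\in Z$ a \emph{step function} if, for some $t\in[0,1)$, it is constant on $\{\pi<t\}$ and constant on $\{\pi\ge t\}$.

\begin{theorem}\label{RM}
Let $a\in\C G$ with $\norm a_{\PF_p(G)}\le1$, let $m\ge1$, and let $F\subset H$ have fewer than $2^m$ elements. If $z_h$, $h\in F$, are step functions with $\norm{z_h}\le\delta_m$, then
$$\sum_{h\in F}|\omega_{z_h}(a_ha_h^*)|^q\le e^8 .$$
\end{theorem}

\begin{proof}
There are fewer than $2^m$ cut points. We can therefore partition $[0,1)$ into consecutive intervals $\Delta_1,\dots,\Delta_{2^m}$, some possibly empty, with the following property: for each $h\in F$ there is $j\in\{0,\dots,2^m\}$ such that $z_h$ is constant on $\pi^{-1}(\Delta_1\cup\dots\cup\Delta_j)$ and on its complement.

Let $\mathcal D$ be the family of dyadic subintervals of $\{1,\dots,2^m\}$, and put $\Omega_J=\pi^{-1}(\bigcup_{j\in J}\Delta_j)$ for $J\in\mathcal D$. For $w=(w_J)\in(\C^2)^{\mathcal D}$, define
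$$Lw=\frac{r_1}{m+1}\sum_{J\in\mathcal D}w_J1_{\Omega_J}\in Z .$$
Every $x\in\Omega$ belongs to $\Omega_J$ for exactly $m+1$ intervals $J$. Thus $\norm{Lw}\le r_1$ on the closed unit polydisc.

An initial or final segment of $\{1,\dots,2^m\}$ is a disjoint union of at most $m+1$ dyadic intervals. Hence $z_h=Lw^h$, where $w^h$ has at most $4(m+1)$ non-zero scalar coordinates, each of modulus at most
$$\tau:=\frac{(m+1)\delta_m}{r_1}=\frac1{2(m+1)} .$$
The Poisson kernel of the polydisc at $w^h$ is therefore bounded by
$$\Big(\frac{1+\tau}{1-\tau}\Big)^{4(m+1)}\le(1+4\tau)^{4(m+1)}\le e^8 .$$
The function $w\mapsto|\omega_{Lw}(a_ha_h^*)|^q$ is continuous and subharmonic in each variable. It follows that
$$|\omega_{z_h}(a_ha_h^*)|^q\le e^8\int|\omega_{Lw}(a_ha_h^*)|^q\,dw,$$
where $dw$ is normalized Haar measure on the distinguished boundary of the polydisc. Neither $L$ nor $dw$ depends on $h$. Summing over $h\in F$ and using Corollary \ref{complex} completes the proof.
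\end{proof}

\section{Main results}\label{s:main}

We keep the setting of Section \ref{setting}, and $\varphi$ is the function defined in \eqref{phi}. We first show that $\varphi$ is bounded on commutators.

\begin{proposition}\label{bounded}
For every $p\in(1,\infty)\setminus\{2\}$ there is a constant $C_p$, depending only on $p$, such that
$$|\varphi(ab-ba)|\le C_p\norm a_{\PF_p(G)}\norm b_{\PF_p(G)},\qquad a,b\in\C G .$$
\end{proposition}

\begin{proof}
Since $\varphi(g^{-1})=-\varphi(g)$, we have $\varphi(\check a\check b-\check b\check a)=\varphi(ab-ba)$. By \eqref{transpose} we may assume that $1<p<2$. We may also assume that $a$ and $b$ have norm at most $1$.

For $h\in H$, put
$$f_h=\alpha_{h^{-1}}(a_{h^{-1}})\,b_h\in\C N,\qquad\text{so that }\norm{f_h}_{\PF_p(N)}\le1 .$$
The restriction of $ab$ to $N$ is $\sum_hf_h$. As $N$ is abelian, the restriction of $ba$ to $N$ is $\sum_h\alpha_h(f_h)$. The function $\varphi$ is supported on $N$, so $\varphi(ab-ba)=\sum_hd_h$, where $d_h=\varphi(f_h)-\varphi(\alpha_h(f_h))$. By \eqref{cocycle},
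\begin{equation}\label{dh}
d_h=2\sum_{x\in I_h,\ y\notin I_h}f_h(s_xs_y^{-1})-2\sum_{x\notin I_h,\ y\in I_h}f_h(s_xs_y^{-1}).
\end{equation}

Fix $m\ge1$ and put $\gamma_m=\varepsilon\delta_m/2$. Let $Z_h\subset Z$ be the finite-dimensional space of functions which are constant on $I_h$ and on $\Omega\setminus I_h$. Choose $z_h$ maximizing $|\omega_z(f_h)|$ among all hermitian $z\in Z_h$ with $\norm z\le\delta_m$. The space $Z_h$ is stable under $z\mapsto z^*$, so Lemma \ref{twoconstants} yields
\begin{equation}\label{small}
|\omega_z(f_h)|\le|\omega_{z_h}(f_h)|^\theta,\qquad z\in Z_h,\quad\norm z\le\gamma_m .
\end{equation}

If $z=(v,0)$ on $I_h$ and $z=(0,w)$ off $I_h$, then the coefficient of $vw$ in the polynomial $\omega_z(f_h)$ is the first sum in \eqref{dh}. If $z=(0,v)$ on $I_h$ and $z=(w,0)$ off $I_h$, then this coefficient is the second sum. Cauchy's estimate and \eqref{small} give
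\begin{equation}\label{cauchy}
|d_h|\le4\gamma_m^{-2}\,|\omega_{z_h}(f_h)|^\theta .
\end{equation}

Put $\tilde z_h(x)=z_h(h^{-1}x)$, so that $\omega_{z_h}\circ\alpha_{h^{-1}}=\omega_{\tilde z_h}$. Since $\omega_{z_h}$ is positive definite, the Cauchy--Schwarz inequality shows that
\begin{equation}\label{CS}
|\omega_{z_h}(f_h)|^2\le\omega_{\tilde z_h}(a_{h^{-1}}a_{h^{-1}}^*)\;\omega_{z_h}(b_hb_h^*).
\end{equation}
By definition $z_h$ is a step function, and by \eqref{arcs} so is $\tilde z_h$.

Let $F\subset H$ have fewer than $2^m$ elements. Recall from \eqref{constants} that $\rho\theta=q$. We combine \eqref{cauchy} and \eqref{CS}, and apply Theorem \ref{RM} to $a$ with the set $F^{-1}$ and to $b$ with the set $F$. This gives
\begin{align*}
\sum_{h\in F}|d_h|^\rho
&\le(4\gamma_m^{-2})^\rho\Big(\sum_{h\in F}\omega_{\tilde z_h}(a_{h^{-1}}a_{h^{-1}}^*)^q\Big)^{1/2}\Big(\sum_{h\in F}\omega_{z_h}(b_hb_h^*)^q\Big)^{1/2}\\
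&\le e^8(4\gamma_m^{-2})^\rho .
\end{align*}

The numbers $d_h$ do not depend on $m$, and only finitely many of them are non-zero. Let $d^{(1)}\ge d^{(2)}\ge\cdots$ be their moduli in decreasing order, followed by zeros. The last estimate implies that
$$d^{(2^m-1)}\le4e^{8/\rho}\gamma_m^{-2}(2^m-1)^{-1/\rho},\qquad m\ge1 .$$
Consequently,
$$|\varphi(ab-ba)|\le\sum_{m\ge1}2^md^{(2^m-1)}\le4e^{8/\rho}\sum_{m\ge1}\frac{2^m\gamma_m^{-2}}{(2^m-1)^{1/\rho}}=:C_p .$$
The series converges, because $\rho<1$ and $\gamma_m^{-2}$ is a constant multiple of $(m+1)^4$.
\end{proof}

The next proposition identifies the obstruction to innerness. The last paragraph of its proof is the familiar passage from a trivial real bounded Euler class to an invariant measure (cf. \cite{Ghys}).

\begin{proposition}\label{obstruction}
Let $\psi(g)=\langle V(g)\xi,\eta\rangle$ be a coefficient of an isometric representation $V$ of $G$ on a reflexive Banach space $Y$. If $\varphi-\psi$ is constant on conjugacy classes, then $H$ preserves a Borel probability measure on the circle.
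\end{proposition}

\begin{proof}
For $x\in\Omega$, define $\Psi_x\in\ell_\infty(\Omega)$ by
$$\Psi_x(y)=\psi(s_xs_y^{-1})=\langle V(s_y^{-1})\xi,V(s_x)^*\eta\rangle .$$
The set $\{\Psi_x:x\in\Omega\}$ is the image of a bounded subset of the reflexive space $Y^*$ under a bounded operator. It is therefore relatively weakly compact. The hypothesis and \eqref{cocycle} give
\begin{equation}\label{Psi}
\Psi_{hx}(hy)=\Psi_x(y)+2u_h(y)-2u_h(x).
\end{equation}

Write $[w]$ for the class of $w$ in $\ell_\infty(\Omega)/\C1$, and define affine isometries of this quotient by
$$\beta_h[w]=[(w+2u_h)\circ h^{-1}],\qquad h\in H .$$
By \eqref{Psi}, $\beta_h[\Psi_x]=[\Psi_{hx}]$. The maps $\beta_g\beta_h$ and $\beta_{gh}$ have the same linear part and agree at $[\Psi_x]$, so $\beta$ is an action of $H$. The closed convex hull of $\{[\Psi_x]:x\in\Omega\}$ is invariant, and it is weakly compact by the Krein--\v Smulian theorem. Theorem \ref{RN} provides a fixed point. Taking real parts, we obtain a bounded function $w:\Omega\to\R$ and real numbers $c(h)$ such that
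\begin{equation}\label{fixed}
w(hy)=w(y)+2u_h(y)+c(h),\qquad h\in H,\quad y\in\Omega .
\end{equation}

Let $\widetilde H$ be the group of pairs $(h,\tilde h)$, where $h\in H$ and $\tilde h$ is a lift to $\R$ of the homeomorphism defined by $h$. It acts coordinatewise on
$$\widetilde\Omega=\{(y,t)\in\Omega\times\R:t-\pi(y)\in\Z\}.$$
Put $W(y,t)=\lfloor t\rfloor+w(y)/2$. If $\tilde h$ is the lift with $\tilde h(t_h)=0$, then $\lfloor\tilde h(t)\rfloor=\lfloor t\rfloor-u_h(y)$ for all $(y,t)\in\widetilde\Omega$. By \eqref{fixed},
$$W(hy,\tilde h(t))-W(y,t)=c(h)/2 .$$
Any other lift differs from this one by an integer. Thus every element of $\widetilde H$ changes $W$ by an additive constant, and so the commutator subgroup of $\widetilde H$ preserves $W$.

Since $W(y,t)-t$ is bounded, this commutator subgroup has a bounded orbit in $\R$. It acts by increasing homeomorphisms, so it fixes the supremum of that orbit. Hence the set of points of the circle fixed by $[H,H]$ is non-empty. This set is compact and $H$-invariant, and $H$ acts on it through an abelian quotient. By the Markov--Kakutani theorem, it carries an $H$-invariant probability measure.
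\end{proof}

We can now answer Question \ref{q}.

\begin{theorem}\label{main}
Let $G=K\wr_\Omega H$ be as in Section \ref{setting}, and assume that $H$ preserves no Borel probability measure on the circle. For every $p\in(1,\infty)\setminus\{2\}$, the formula
$$D(a)(b)=\varphi(ba-ab),\qquad a,b\in\C G,$$
defines a bounded derivation $D:\PF_p(G)\to\PF_p(G)^*$ which is not inner. In particular, $\PF_p(G)$ is not weakly amenable.

More generally, let $U$ be an isometric representation of $G$ on a uniformly convex space such that $\norm a_{\PF_p(G)}\le\norm{U(a)}$ for all $a\in\C G$. Then the same conclusions hold for the norm closure $\cA$ of $U(\C G)$.
\end{theorem}

\begin{proof}
It suffices to prove the second assertion. We identify $\C G$ with its image in $\cA$. By Proposition \ref{bounded}, $D$ extends to a bounded linear map $\cA\to\cA^*$. For $a,b,c\in\C G$ we have
$$D(ab)(c)=\varphi(bca-abc)+\varphi(cab-bca)=D(a)(bc)+D(b)(ca).$$
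By continuity, $D$ is a derivation.

Suppose that $D=\ad_\psi$ for some $\psi\in\cA^*$. Then $(\varphi-\psi)(gg')=(\varphi-\psi)(g'g)$ for all $g,g'\in G$, so $\varphi-\psi$ is constant on conjugacy classes. Lemma \ref{coefficient} and Proposition \ref{obstruction} produce an $H$-invariant probability measure on the circle, contrary to the assumption.
\end{proof}

\begin{remark}
The derivation $D$ is cyclic, that is, $D(a)(b)=-D(b)(a)$. Thus even the first continuous cyclic cohomology group of $\cA$ is non-zero.
\end{remark}

Two other completions of $\C G$ are covered by Theorem \ref{main}. The full $L_p$-operator algebra $F^p(G)$ is defined by all isometric representations on $L_p$-spaces \cite{GT}, and its norm is attained by an $\ell_p$-sum of such representations. The symmetrized algebra $\PF_p^*(G)$ (see \cite{SW}) is defined by the regular representation on $\ell_p(G)\oplus_2\ell_{p'}(G)$.

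To give examples, recall that a subgroup of $\mathrm{PSL}_2(\R)$ which preserves a probability measure on the circle is solvable. Indeed, it fixes a point of the hyperbolic plane or preserves a set of one or two boundary points.

\begin{corollary}\label{examples}
Let $G$ be one of the following groups:
\begin{enumerate}
\item $\Z\wr\F_2$, or $(\Z/n\Z)\wr\F_2$ with $n\ge3$;
\item the finitely presented group $\Z\wr_\Omega T$, where Thompson's group $T$ acts on the set $\Omega$ of dyadic points of the circle.
\end{enumerate}
Then none of $\PF_p(G)$, $\PF^*_p(G)$ and $F^p(G)$ is weakly amenable for any $p\in(1,\infty)\setminus\{2\}$.
\end{corollary}

\begin{proof}
For (1), embed $\F_2$ into $\mathrm{PSL}_2(\R)$ and apply Theorem \ref{main}.

For (2), recall from \cite{CFP} that $T$ is finitely presented and transitive on ordered pairs of distinct dyadic points, and that the stabilizer of $0$ is Thompson's finitely generated group $F$. A permutational wreath product of finitely presented groups is finitely presented if point stabilizers are finitely generated and there are finitely many orbits on pairs \cite[Theorem 1.1]{Cornulier}. Hence $\Z\wr_\Omega T$ is finitely presented. A $T$-invariant probability measure would give the same mass to all proper half-open arcs with dyadic endpoints. This is impossible, as the circle can be partitioned into two such arcs and also into four. So Theorem \ref{main} applies.
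\end{proof}

\section{Inner derivations}\label{s:inner}

In this section, we give a class of non-amenable groups for which Question \ref{q} has an affirmative answer.

The use of the Ryll-Nardzewski theorem for derivations goes back to Johnson and Ringrose \cite{JR}. As Huang and Sukochev do for symmetric operator spaces \cite{HS}, we apply it in a space larger than the given bimodule, in which the relevant orbit is relatively weakly compact. The fixed point then belongs to the bimodule, because the balls of the bimodule are closed in the larger space.

\begin{theorem}\label{positive}
Let $G$ be a group in which every sequence of distinct, mutually conjugate elements tends to zero weakly in the Banach space $C_r^*(G)$. Let $1<p<\infty$. Then every bounded derivation $D:\PF_p(G)\to\PF_p(G)^*$ equals $\ad_\psi$ for some $\psi$ with $\norm\psi\le\norm D$.
\end{theorem}

\begin{proof}
Put $\cA=\PF_p(G)$. We claim that every $\psi\in\cA^*$ vanishes at infinity on each conjugacy class. If not, then after multiplying $\psi$ by a scalar we find distinct conjugate elements $g_n$ with $\operatorname{Re}\psi(g_n)\ge1$. By Mazur's theorem, the $g_n$ have convex combinations of arbitrarily small norm in $C_r^*(G)$. These combinations are contractions on $\ell_1(G)$ and on $\ell_\infty(G)$. By the Riesz--Thorin theorem, their norms in $\cA$ are arbitrarily small too, which is a contradiction.

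Thus $\cA^*$ is contained in the locally convex space $Y=\prod_Cc_0(C)$, where $C$ runs over the conjugacy classes of $G$. On bounded subsets of $\cA^*$, the weak$^*$ topology and the weak topology of $Y$ both coincide with pointwise convergence on $G$.

Since $D$ is a derivation, the formula
$$\beta_g(\psi)=g\cdot\psi\cdot g^{-1}-D(g)\cdot g^{-1}$$
defines an action of $G$ on $\cA^*$ by weak$^*$ continuous affine maps. Let $Q$ be the weak$^*$ closed convex hull of the orbit of $0$. It is invariant and lies in the ball of radius $\norm D$. Hence it is weak$^*$ compact, and so weakly compact in $Y$. The linear part of $\beta_g$ is induced by conjugation, so $\beta_g$ is isometric for each seminorm $\sup_C|\cdot|$. By Theorem \ref{RN}, there is a fixed point $\psi\in Q$. This means that $D(g)=g\cdot\psi-\psi\cdot g$ for all $g\in G$, and therefore $D=\ad_\psi$.
\end{proof}

We shall use the following standard facts about a non-trivial torsion-free hyperbolic group $G$ with boundary $\partial G$ (see \cite{CDP,GH}, and \cite{Bowditch} for (c)).
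\begin{enumerate}
\item[(a)] The stabilizer of a point of $\partial G$ is trivial or infinite cyclic. Each $t\ne e$ fixes exactly two boundary points, $t^{\pm}=\lim_{k\to\pm\infty}t^k$.
\item[(b)] The stable length $\ell(g)=\lim_k|g^k|/k$ is invariant under conjugation. It satisfies $\ell(g)\ge|g|-2(g\,|\,g^{-1})_e-c$, where $(\cdot\,|\,\cdot)_e$ is the Gromov product and $c$ does not depend on $g$.
\item[(c)] Every sequence of distinct elements has a subsequence $(g_n)$ for which there are $\xi_\pm\in\partial G$ such that $g_n\to\xi_+$ uniformly on compact subsets of $\partial G\setminus\{\xi_-\}$.
\end{enumerate}

\begin{corollary}\label{hyperbolic}
If $G$ is a torsion-free hyperbolic group, then $\PF_p(G)$ is weakly amenable for every $1\le p<\infty$.
\end{corollary}

\begin{proof}
The case $p=1$ is Johnson's theorem. For $p>1$ we verify the hypothesis of Theorem \ref{positive}, and we may assume that $G$ is non-trivial.

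We first show that, given $\xi,\xi'\in\partial G$, only finitely many elements of a conjugacy class map $\xi$ to $\xi'$. Suppose otherwise. Then the stabilizer of $\xi$ is infinite cyclic, and we can choose its generator $t$ and an element $g$ so that the elements $gt^k$ are mutually conjugate for infinitely many $k>0$. By (a), the stabilizers of $t^+$ and $t^-$ centralize $t$, and the centralizer of $t$ fixes both points. So all three groups equal $\langle t\rangle$.

If $gt^+=t^-$, then $gtg^{-1}$ generates $\langle t\rangle$ and has attracting point $t^-$, so $gtg^{-1}=t^{-1}$. Then $g^2\in\langle t\rangle$ is both fixed and inverted under conjugation by $g$. This gives $g^2=e$, which is impossible since $g\neq e$. Hence $gt^k$ and $(gt^k)^{-1}$ converge to the distinct points $gt^+$ and $t^-$, and their Gromov products stay bounded. By (b), $\ell(gt^k)\to\infty$, a contradiction.

Now let $(g_n)$ be a sequence of distinct conjugate elements, and let $f$ be a state on $C_r^*(G)$. It suffices to show that $f(g_n)\to0$ along a subsequence, so we may assume that $(g_n)$ is as in (c). Extend $f$ to a state on $C(\partial G)\rtimes_rG$. The GNS construction gives a unitary representation $U$ of $G$, a spectral measure $E$ on $\partial G$ with $U(g)E(B)U(g)^*=E(gB)$, and a unit vector $v$ with $f(g)=\langle U(g)v,v\rangle$. Put $v_\pm=E(\partial G\setminus\{\xi_\pm\})v$. Then
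$$|f(g_n)|\le\norm{E(\{g_n\xi_-\})v}+\norm{E(\{g_n^{-1}\xi_+\})v}+|\langle U(g_n)v_-,v_+\rangle| .$$

By the first part of the proof, the sequences $(g_n\xi_-)$ and $(g_n^{-1}\xi_+)$ take each value only finitely often. As $\sum_\xi\norm{E(\{\xi\})v}^2\le1$, the first two terms tend to zero. For the third, approximate $v_\pm$ in norm by $E(B_\pm)v$, with $B_\pm\subset\partial G\setminus\{\xi_\pm\}$ compact. By (c), $g_nB_-\cap B_+=\emptyset$ for large $n$, so this term tends to zero as well.
\end{proof}

In particular, $\Z\wr\F_2$ is a semidirect product of two groups all of whose algebras of pseudofunctions are weakly amenable.

Combining Corollary \ref{examples} with the theorems of Johnson \cite{Johnson91} and Haagerup \cite{Haagerup}, we obtain the complete answer to Question \ref{q}.

\begin{corollary}\label{iff}
For $1\le p<\infty$, the following statements are equivalent:
\begin{enumerate}
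\item $\PF_p(G)$ is weakly amenable for every locally compact group $G$;
\item $\PF_p(G)$ is weakly amenable for every finitely presented group $G$;
\item $\PF_p(\Z\wr\F_2)$ is weakly amenable;
\item $p=1$ or $p=2$.
\end{enumerate}
\end{corollary}

Finally, Theorem \ref{main}, the fact recalled before Corollary \ref{examples}, and the amenability of solvable groups give a family in which weak amenability and amenability coincide.

\begin{corollary}
Let $H$ be any subgroup of $\mathrm{PSL}_2(\R)$, with the discrete topology, and let $p\in(1,\infty)\setminus\{2\}$. The following statements are equivalent:
\begin{enumerate}
\item $\PF_p(\Z\wr H)$ is weakly amenable;
\item $\PF_p(\Z\wr H)$ is amenable;
\item $H$ is solvable.
\end{enumerate}
\end{corollary}

\end{document}
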